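\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Error-free quantum advantage for random partitions is governed by the smallest equivalence class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Error-free quantum advantage for random partitions}
\institute{}
\maketitle

\begin{abstract}
A relational query asks to which class of a partition an unknown $n$-bit oracle belongs. We determine what it costs to answer with certainty when the partition is random. If the rarest class has expected size $K$, with $2n\le K\le 2^{0.811n}$, then the exact quantum query complexity is $n-nH^{-1}(\frac1n\log_2K)+O(\log n)$ with high probability, where $H$ is the binary entropy. The number and the sizes of the other classes are irrelevant. Classical algorithms, and exact quantum algorithms with a single round of queries, need $n$ queries. The optimal algorithm uses $O(\log n)$ rounds. It relies on a procedure that removes a small error completely with a constant number of queries.
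\end{abstract}

\section{The price of certainty}

Deutsch's algorithm tells whether two bits are equal without telling what they are. Svozil~\cite{svozil19} takes this as a model for quantum speedups at large. The possible cases are grouped into equivalence classes, and a state is spread, transformed and folded so as to reveal the class alone. He leaves open whether arbitrary partitions lend themselves to such a treatment. His later work~\cite{svozil26} gives a criterion for one query and a census of balanced partitions on three and four bits.

Let the cases be the $N=2^n$ strings $x\in\{\pm1\}^n$, accessible through queries to their bits. A partition is given by a labelling $f:\{\pm1\}^n\to\{1,\dots,m\}$. Write $Q_E(f)$ for the number of quantum queries needed to output $f(x)$ with certainty. Write $Q_0(f)$ for the number needed if the algorithm must never err but may give up, with probability at most $1/2$ on each input.

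If small errors are tolerated, the generic answer is known. Van Dam~\cite{vandam} recovers all of $x$ with $n/2+O(\sqrt n)$ queries, and almost all Boolean functions need $n/2-o(n)$~\cite{absw}. Certainty is less well understood. Parity costs $\lceil n/2\rceil$ queries, and isolating a single case costs $n$~\cite{farhi,beals}. Ambainis, Gruska and Zheng~\cite{agz} proved that every Boolean function not isomorphic to AND has $Q_E\le n-1$. I know of no better published upper bound on $Q_E$ for random functions. Recently Rajagopalan and Saurabh~\cite{rs} showed that the nondeterministic degree of a uniformly random Boolean function is at most $n/2+O(\sqrt{n\log n})$. That quantity is a lower bound on $Q_E$, and their result does not supply an exact algorithm.

We draw the labels $f(x)$ independently, label $c$ having probability $p_c>0$, with $m\ge2$. This covers partitions into many classes of similar size as well as sparse Boolean functions. Put
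\[
K=N\min_c p_c,\qquad h=n\,H^{-1}\!\left(\tfrac1n\log_2K\right),
\]
where $H^{-1}$ takes values in $[0,1/2]$. Roughly, $h$ is the radius of a Hamming ball with as many points as the smallest class. Throughout, $n$ is large and $K\ge2n$.

\begin{theorem}\label{main}
Fix $\beta<H(1/4)=0.8112\ldots$ and let $K\le2^{\beta n}$. With probability $1-O(1/n)$,
\[
Q_E(f)=n-h+O(\log n),
\]
and $O(\log n)$ rounds of parallel queries attain this bound. With the same probability, deterministic classical algorithms and exact one-round quantum algorithms need $n$ queries. The constants depend only on $\beta$.
\end{theorem}

For instance, a random partition into $\sqrt N$ classes costs about $0.89n$ queries. So does a random Boolean function with about $\sqrt N$ ones. The theorem is the conjunction of Propositions~\ref{lower} and~\ref{upper} below. If giving up is allowed, the same law holds in a wider range, and its proof is much easier.

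\begin{theorem}\label{zero}
Fix $\beta<1$ and let $K\le2^{\beta n}$. With probability $1-O(1/n)$, $Q_0(f)=n-h+O(\log n)$.
\end{theorem}

\section{Partitions as patterns of orthogonality}

A query acts as $|i\rangle\mapsto x_i|i\rangle$ for $i=0,\dots,n$, where $x_0=1$. This is equivalent to the usual bit oracle, and all other operations are free. Following Barnum, Saks and Szegedy~\cite{bss}, we describe the states $\psi_x$ of an algorithm by their Gram matrix $G(x,y)=\langle\psi_x|\psi_y\rangle$. The partition can be read off with certainty when $G(x,y)=0$ for all $x,y$ in different classes.

Let $\chi_S(x)=\prod_{i\in S}x_i$ and $Z_S=\diag(\chi_S)$. For positive semidefinite matrices write $G\to_rG'$ if
\[
G=\sum_{|S|\le r}M_S,\qquad G'=\sum_{|S|\le r}Z_SM_SZ_S,\qquad M_S\succeq0 .
\]
This relation is additive and preserves the diagonal. It is realized by one round of $r$ parallel queries. Indeed, take vectors $\varphi_{S,x}$ with Gram matrix $M_S$. The states $\sum_S|S\rangle\varphi_{S,x}$ have Gram matrix $G$, so an isometry independent of $x$ produces them. Querying the bits in $S$ then multiplies the branch $S$ by $\chi_S(x)$.

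All matrices in our constructions are real, and their norms are operator norms. We write $V(d)=\sum_{i<d}\binom ni$ and use the standard estimates
\begin{equation}\label{entropy}
\frac{2^{nH(t/n)}}{n+1}\le\binom nt\le V(t+1)\le2^{nH(t/n)}\qquad(0\le t\le n/2).
\end{equation}

\section{Obstructions from the smallest class}

The lower bound is an application of the polynomial method~\cite{beals,dewolf}. The connection with linear dependence of evaluation vectors also appears in~\cite{asw,rs}.

\begin{proposition}\label{lower}
Fix $\beta<1$ and let $K\le2^{\beta n}$. With probability $1-O(1/n)$ we have $Q_E(f)\ge Q_0(f)\ge n-h-O(\log n)$, and both deterministic classical algorithms and exact one-round quantum algorithms need $n$ queries.
\end{proposition}

\begin{proof}
Let $C$ be the class of a least probable label, and let $p=K/N$. It is empty with probability at most $e^{-K}$. Otherwise pick $x\in C$ uniformly.

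The derivative $H'$ is bounded away from zero on any interval $(0,\delta]$ with $\delta<1/2$. Hence~\eqref{entropy} provides $d=h+O(\log n)$ with $V(d)\ge nK$. Put $v_y=(\chi_{[n]\setminus R}(y))_{|R|<d}$.

Suppose that $Q_0(f)\le n-d$. Some amplitude belonging to the output label of $C$ is nonzero at $x$, and it vanishes outside $C$. Its real or imaginary part is a polynomial $q$ of degree at most $n-d$ with the same two properties. The degree bound gives $\sum_{y\in C}q(y)v_y=0$. So $v_x$ lies in $U=\operatorname{span}\{v_y:y\in C\setminus\{x\}\}$.

This is unlikely. Condition on $|C|=k$ and on $C\setminus\{x\}$, so that $x$ is uniform among the other $N-k+1$ points. We have $\sum_yv_yv_y^\top=NI$ and $\|v_y\|^2=V(d)$. Therefore at most $N(k-1)/V(d)$ of the vectors $v_y$ lie in $U$, and $k-1$ of these points are already taken. For $k\le V(d)$ the conditional probability is thus at most
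\[
\frac{k-1}{V(d)}\cdot\frac{N-V(d)}{N-k+1}\le\frac k{V(d)} .
\]
The bound $k/V(d)$ is trivial for larger $k$. Averaging over $k$ gives $K/V(d)\le1/n$.

Next, $x$ has a neighbour in $C$ with probability at most $np$. If it has none, then flipping any bit changes the label, and a classical algorithm must read all $n$ bits.

Finally, one round of $T$ queries yields $G(x,y)=\sum_{|S|\le T}q_S\chi_S(xy)$, where $(q_S)$ is a probability vector and $xy$ is the coordinatewise product; compare~\cite{mjm}. Fix $z\ne(1,\dots,1)$. The $N/2$ pairs $\{y,yz\}$ are split by $C$ independently, each with probability at least $p$. Except with probability $Ne^{-K/2}\le(2/e)^n$, every such $z$ has a split pair. Exactness then forces $\sum_Sq_S\chi_S(z)=0$ for all these $z$. Hence $q_S=1/N$ for every $S$, and $T\ge n$. \qed
\end{proof}

\section{Almost orthogonal constraints}

Choose real functions $\alpha_0=1,\alpha_1,\dots,\alpha_{m-1}$ of the label that are orthonormal with respect to $(p_c)$. Then $\sum_k\alpha_k(c)^2=1/p_c\le N/K$. For an \emph{index} $\iota=(k,R)$, with $0\le k<m$ and $R\subseteq[n]$, define $u_\iota\in\mathbb R^N$ by
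\[
u_{k,R}(x)=N^{-1/2}\,\alpha_k(f(x))\,\chi_{[n]\setminus R}(x).
\]
Queries shift these vectors: $Z_Su_\iota=u_{\iota\triangle S}$, where $(k,R)\triangle S=(k,R\triangle S)$. For a set $\mathcal I$ of indices, let $P_{\mathcal I}$ project onto the span of the corresponding vectors. Define
\[
\mathcal I(a,b)=\{(0,R):|R|<a\}\cup\{(k,R):k\ge1,\ |R|<b\},\qquad\Pi_{a,b}=I-P_{\mathcal I(a,b)},
\]
and let $B_{a,b}$ be the range of $\Pi_{a,b}$. Two cases are of special interest.
\begin{itemize}
\item $B_{a,0}$ is the space of polynomials of degree at most $n-a$. Querying a uniform superposition of all sets of size at most $n-a$, as in~\cite{vandam}, produces the Gram matrix
\begin{equation}\label{start}
\frac N{N-V(a)}\,\Pi_{a,0}.
\end{equation}
\item $B_{d,d}$ is invariant under multiplication by any function of $f(x)$. So $\Pi_{d,d}$ commutes with the diagonal projections $1_c$ onto the classes.
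\end{itemize}

For a function $w$ from indices to $[0,1]$, put $F(w)=\sum_\iota w_\iota u_\iota u_\iota^\top$. Sets of indices are identified with their indicator functions. Call $w$ a \emph{weight} if $w_{k,R}$ is the same for all $k\ge1$, and in that case put
\[
\mu(w)=\frac1N\sum_Rw_{0,R}+\frac1K\sum_Rw_{1,R},\qquad\theta(w)=\sqrt{n^3\mu(w)} .
\]
For every $x$ we have $F(w)(x,x)\le\mu(w)$. The next lemma is the only probabilistic input to the algorithms. Matrix concentration is used in a similar way in~\cite{rs}.

\begin{lemma}\label{conc}
Fix, independently of $f$, at most $e^{n^2}$ weights with $\theta(w)\le1/2$. With probability $1-e^{-\Omega(n^3)}$, each of them satisfies $\|\Gamma_w-\diag w\|\le\theta(w)$, where $\Gamma_w(\iota,\kappa)=\sqrt{w_\iota w_\kappa}\,\langle u_\iota,u_\kappa\rangle$.
\end{lemma}

\begin{proof}
The matrix Bernstein inequality~\cite[Theorem~1.4]{tropp} concerns independent centred symmetric $D\times D$ matrices with $\|X_x\|\le\mu$ and $\|\sum_x\E X_x^2\|\le v$. It gives
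\[
\Pr\Big[\big\|\textstyle\sum_xX_x\big\|\ge\theta\Big]\le2D\exp\Big(-\dfrac{\theta^2/2}{v+\mu\theta/3}\Big).
\]
Here $\Gamma_w=\sum_xy_xy_x^\top$, where the vectors $y_x=(\sqrt{w_\iota}\,u_\iota(x))_\iota$ are independent and $\|y_x\|^2\le\mu=\mu(w)$. Orthonormality of the $\alpha_k$ and of the characters gives $\E\,\Gamma_w=\diag w$. For $X_x=y_xy_x^\top-\E\,y_xy_x^\top$ we get $\|X_x\|\le\mu$ and $\sum_x\E X_x^2\preceq\mu\diag w$, so we may take $v=\mu$. Since $D=mN\le N^2$, one weight fails with probability at most $2N^2e^{-n^3/3}$. A union bound finishes the proof. \qed
\end{proof}

The matrices $F(w)$ and $\Gamma_w$ have the same nonzero eigenvalues. So each of the chosen weights satisfies
\begin{equation}\label{weighted}
\|F(w)\|\le\max w+\theta(w).
\end{equation}
If a set $\mathcal I$ is among them, its vectors are linearly independent, and every $\mathcal J\subseteq\mathcal I$ satisfies
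\begin{equation}\label{frame}
\|F(\mathcal J)-P_{\mathcal J}\|\le\theta(\mathcal I),\qquad P_{\mathcal J}\preceq2F(\mathcal J),\qquad P_{\mathcal J}(x,x)\le2\mu(\mathcal I).
\end{equation}
Moreover $\|F(w)\|\le2\max w$ for any $w$ supported in $\mathcal I$.

\paragraph{Proof of Theorem~\ref{zero}.}
Only the upper bound remains, and it is trivial if $h=O(\log n)$. Otherwise~\eqref{entropy} provides $d=h-O(\log n)$ with $V(d)\le K/n^4$. Apply Lemma~\ref{conc} to $\mathcal I(d,d)$. The matrix~\eqref{start} with $a=d$ costs $n-d$ queries, and it dominates $\Pi_{d,d}=\sum_c1_c\Pi_{d,d}1_c$. Split it into these $m$ terms and a positive semidefinite remainder, and measure which term is present. The outcome $c$ occurs only if $f(x)=c$. By~\eqref{frame}, the remainder occurs with probability $1-\Pi_{d,d}(x,x)\le4n^{-4}$. \qed

\section{Spreading, transforming and folding without error}

In the algorithm just described, no queries are left for the branch that gives up. To eliminate that branch we let the two radii approach each other gradually.
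\begin{itemize}
\item First, $n-2d$ queries spread the state so that its Gram matrix is close to $\Pi_{2d,0}$.
\item Second, $d$ further queries transform it into a matrix close to $\Pi_{d,d}$. Each of them lowers $a$ by one and raises $b$ by one.
\item Third, the remaining overlaps between different classes are cancelled exactly.
\end{itemize}
The repair procedure of the third step is also used between the rounds of the second.

\begin{proposition}\label{upper}
Fix $0<\varepsilon<1/4$ and let $h_*=\min\{h,(1/4-\varepsilon)n\}$. With probability $1-e^{-\Omega(n^3)}$, an exact algorithm computes $f$ with $n-h_*+O(\log n)$ queries in $O(\log n)$ rounds. The constants depend only on $\varepsilon$.
\end{proposition}

\paragraph{The schedule.}
Put
\[
r_0=\lceil\varepsilon^{-1}\ln n\rceil,\qquad d=\lfloor h_*-6r_0-7\log_2n\rfloor .
\]
If $d<2r_0$, it suffices to read all bits. Otherwise start at the \emph{stage} $(a,b)=(2d,0)$ and take steps $(a,b)\mapsto(a-r,b+r)$ until $(d,d)$ is reached, where
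\[
r=\begin{cases}\min\{\lfloor\varepsilon^2n\rfloor,\lfloor(d-b)/3\rfloor\}&\text{if }d-b\ge3r_0,\\ d-b&\text{otherwise.}\end{cases}
\]
There are $O(\log n)$ steps. The last one has $2r_0\le r<3r_0$, and all of them satisfy
\begin{equation}\label{sched}
r_0\le r\le\varepsilon^2n,\qquad b+3r\le d+6r_0,\qquad b+2r\le a+r\le(1/2-\varepsilon)n .
\end{equation}

To each step attach the set $\mathcal I^+=\mathcal I(a+r,b+2r)$. Since $H'\ge1$ on $(0,1/4]$, estimate~\eqref{entropy} gives $V(t)\le2^{t-h_*}K$ for integers $0\le t\le h_*$. Hoeffding's inequality gives $V(a+r)\le e^{-2\varepsilon^2n}N$. Hence
\begin{equation}\label{slack}
2^r\mu(\mathcal I^+)\le2^re^{-2\varepsilon^2n}+2^{b+3r-h_*}\le2n^{-7}.
\end{equation}
The set $\mathcal I(a,b)$ of every stage is contained in one of the sets $\mathcal I^+$.

\paragraph{Random paths.}
Choose a constant $j=j(\varepsilon)$ with $\sum_{l\ge1}2e^{-\varepsilon^2jl/2}\le1/200$. Divide $[n]$ into $L=\lfloor n/j\rfloor$ blocks with sizes between $j$ and $2j$. Permute the coordinates at random, and order the blocks at random. Independently, take a uniform set $S\subseteq[n]$, and let $S_l$ be its intersection with the first $l$ blocks.

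This gives a path $\sigma=(S_0,\dots,S_L)$ from $\emptyset$ to $S$ whose jumps have size at most $2j$. The reversed path $\sigma'=(S\triangle S_L,\dots,S\triangle S_0)$ has the same distribution.

For a stage with $\mathcal I=\mathcal I(a,b)$, define
\[
\mathcal I_\sigma=\bigcup_{l=0}^L(\mathcal I\triangle S_l),\qquad w^*_\iota=\Pr\nolimits_\sigma[\iota\in\mathcal I_\sigma\setminus\mathcal I].
\]
These are weights with $\mu\le(L+1)\mu(\mathcal I)\le4n^{-6}$. We claim that
\begin{equation}\label{escape}
\max w^*\le1/200 .
\end{equation}
Let $\iota=(k,R)\notin\mathcal I$, and let $\rho\in\{a,b\}$ be the radius belonging to $k$. Then $|R|\ge\rho$, and we fix $R_0\subseteq R$ of size $\rho$. Let $T$ be the union of the first $l\ge1$ blocks, and condition on its size $\ell\ge jl$. We have
\[
|R\triangle S_l|\ge\rho-|R_0\cap T|+Y,\qquad Y=|(R\triangle S)\cap T| .
\]
Here $Y$ is binomial with mean $\ell/2$, while $|R_0\cap T|$ is hypergeometric with mean at most $(1/2-\varepsilon)\ell$. For $|R\triangle S_l|<\rho$ to hold, one of the two must deviate from its mean by at least $\varepsilon\ell/2$. Hoeffding's inequality, which also holds for sampling without replacement~\cite{hoeffding}, bounds the probability by $2e^{-\varepsilon^2\ell/2}$. Summing over $l$ proves~\eqref{escape}.

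There are at most $(2n)^n$ paths and $n+1$ stages. So Lemma~\ref{conc} applies simultaneously to all $\mathcal I^+$, all $\mathcal I_\sigma$ and all $w^*$. From now on we assume its conclusion.

Call a symmetric matrix $G$ \emph{regular} for the stage $(a,b)$ if
\begin{itemize}
\item its diagonal entries are $1$ and its range lies in $B_{a,b}$, and
\item $\|G-\Pi_{a,b}\|\le n^{-3/2}$.
\end{itemize}
In particular $G\succeq\Pi_{a,b}/2$, so $G$ is a Gram matrix of unit vectors.

\paragraph{Repairing.}
The next lemma uses the bulk of the state as a catalyst. Catalysts for state conversion, including exact conversion between positive definite Gram matrices, are due to Belovs and Yolcu~\cite{by}. Our matrices are singular, and the difficulty is to keep the catalyst inside their range.

\begin{lemma}\label{repair}
If $G$ and $G'$ are regular for the same stage, then $G\to_{2j}G'$.
\end{lemma}

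\begin{proof}
Write $\mathcal I,\Pi,B$ for the objects of the stage. Let $\Pi_\sigma=I-P_{\mathcal I_\sigma}$. This is the projection onto $\bigcap_lZ_{S_l}B\subseteq B$, and $Z_S\Pi_\sigma Z_S=\Pi_{\sigma'}$.

Consider the projection $\Delta_\sigma=\Pi-\Pi_\sigma=\Pi P_{\mathcal I_\sigma}\Pi$. Since $\Pi$ annihilates $u_\iota$ for $\iota\in\mathcal I$, estimate~\eqref{frame} gives $\Delta_\sigma\preceq2\Pi F(\mathcal I_\sigma\setminus\mathcal I)\Pi$. By~\eqref{weighted} and~\eqref{escape},
\[
\|\E_\sigma\Delta_\sigma\|\le2\|F(w^*)\|\le2\big(1/200+2n^{-3/2}\big)\le1/64 .
\]
For a unit vector $v$ it follows that $\E_\sigma\|\Delta_\sigma v\|\le1/8$. Now
\[
\Pi A\Pi-\Pi_\sigma A\Pi_\sigma=\Delta_\sigma A\Pi+\Pi_\sigma A\Delta_\sigma .
\]
Testing against two unit vectors shows that any family of matrices $A_\sigma$ satisfies
\begin{equation}\label{cs}
\big\|\E_\sigma(\Pi A_\sigma\Pi-\Pi_\sigma A_\sigma\Pi_\sigma)\big\|\le\tfrac14\max_\sigma\|A_\sigma\| .
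\end{equation}

Let $\mathcal E$ be the space of symmetric matrices with zero diagonal and range in $B$. For $A\in\mathcal E$ put
\[
X_{\sigma,l}=Z_{S_l}\Pi_\sigma A\Pi_\sigma Z_{S_l},\qquad
\Phi(A)=\E_\sigma(X_{\sigma,0}-X_{\sigma,L}).
\]
Every $X_{\sigma,l}$ has range in $B$, and its diagonal does not depend on $l$. Hence $\Phi$ maps $\mathcal E$ to itself. Moreover,
\[
A-\Phi(A)=\big(A-\E_\sigma\Pi_\sigma A\Pi_\sigma\big)+\E_\sigma\,\Pi_{\sigma'}Z_SAZ_S\Pi_{\sigma'} .
\]
The first term has norm at most $\|A\|/4$ by~\eqref{cs}. Since $S$ is uniform, $\E\,Z_SAZ_S$ is the diagonal part of $A$, which vanishes. So~\eqref{cs}, applied to the reversed path, bounds the second term by $\|A\|/4$ too. Thus $\|\mathrm{id}-\Phi\|\le1/2$ on $\mathcal E$. The Neumann series yields $A\in\mathcal E$ with
\[
\Phi(A)=G-G',\qquad\|A\|\le2\|G-G'\|\le4n^{-3/2}.
\]

It remains to realize $\Phi(A)$ by one round of queries. Fix $\sigma$ and $1\le l\le L$, and put $Z=Z_{S_l\setminus S_{l-1}}$. Split $X_{\sigma,l-1}=X^+-X^-$ into positive and negative parts, and set $M_{\sigma,l}=X^++ZX^-Z\succeq0$. Then
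\[
M_{\sigma,l}-ZM_{\sigma,l}Z=X_{\sigma,l-1}-X_{\sigma,l}.
\]
The matrix $ZX^-Z$ is the negative part of $X_{\sigma,l}$. Hence $M_{\sigma,l}$ has range in $B$, and $M_{\sigma,l}\preceq2\|A\|\Pi$. Therefore
\[
\E_\sigma\sum_lM_{\sigma,l}\preceq8n^{-1/2}\,\Pi\preceq G .
\]
Split these pieces off $G$, query the jump $S_l\setminus S_{l-1}$ on each, and leave the remainder idle. The sum over $l$ telescopes, and the result is $G-\Phi(A)=G'$. \qed
\end{proof}

\paragraph{Advancing.}
Because of Lemma~\ref{repair}, we need only one regular matrix per step that can be moved on.

\begin{lemma}\label{advance}
For each step there are matrices $G_-$, regular for $(a,b)$, and $G_+$, regular for $(a-r,b+r)$, such that $G_-\to_rG_+$.
\end{lemma}

\begin{proof}
Abbreviate $\theta=\theta(\mathcal I^+)$, so that $2^{r/2}\theta=O(n^{-2})$ by~\eqref{slack}. Write $\mathcal I_-=\mathcal I(a,b)$, $\mathcal I_+=\mathcal I(a-r,b+r)$ and $\mathcal I_0=\mathcal I(a,b+r)$. The set $\mathcal I_0$ contains the other two. Let $\Pi_-,\Pi_+,\Pi_0$ be the corresponding projections $I-P_{\mathcal I}$.

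\emph{Moves.} For disjoint sets $R,S$ with $|S|=r$, introduce moves $(\iota,S)$ from a source $\iota$ to the target $\iota\triangle S$. Each has mass $\omega(\iota,S)=1/\binom{n-|R|}r$. There are two kinds:
\begin{itemize}
\item from $(k,R)$ to $(k,R\cup S)$, for $k\ge1$ and $b\le|R|<b+r$;
\item from $(0,R\cup S)$ to $(0,R)$, for $a-r\le|R|<a$.
\end{itemize}
All sources lie in $\mathcal I^+\setminus\mathcal I_-$, and all targets lie in $\mathcal I^+\setminus\mathcal I_+$. At the end of a move that carries $R$, the total mass is $1$. At the end that carries $R\cup S$, it is
\[
\binom{|R|+r}r\Big/\binom{n-|R|}r\le\Big(\frac{|R|+r}{n-|R|}\Big)^r\le(1-2\varepsilon)^r\le n^{-2},
\]
by~\eqref{sched}. Thus the outgoing mass is $1$ on $\mathcal I_0\setminus\mathcal I_-$, and the incoming mass is $1$ on $\mathcal I_0\setminus\mathcal I_+$. Elsewhere both are at most $n^{-2}$. Summing over all moves and using~\eqref{frame}, we find, in operator norm,
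\begin{equation}\label{model}
\begin{aligned}
\textstyle\sum\omega\,u_\iota u_\iota^\top&=\Pi_--\Pi_0+O(n^{-2}),\\
\textstyle\sum\omega\,Z_Su_\iota u_\iota^\top Z_S&=\Pi_+-\Pi_0+O(n^{-2}).
\end{aligned}
\end{equation}

\emph{Ranges.} Let $J$ be the matrix with columns $u_\iota$, $\iota\in\mathcal I^+$. The columns $\tilde u_\iota$ of $\tilde J=J(J^\top J)^{-1}$ satisfy $\langle\tilde u_\iota,u_\kappa\rangle=\delta_{\iota\kappa}$ on $\mathcal I^+$. Also $\|\tilde J-J\|\le\sqrt{1+\theta}\,\theta/(1-\theta)\le3\theta$. Put
\[
M_-=\textstyle\sum\omega\,\tilde u_\iota\tilde u_\iota^\top,\qquad M_+=\sum\omega\,Z_S\tilde u_\iota\tilde u_\iota^\top Z_S ,
\]
so that $M_-\to_rM_+$. A source $\iota$ is not in $\mathcal I_-$, whence $\tilde u_\iota\in B_{a,b}$. If $\kappa\in\mathcal I_+$, then $\kappa\triangle S$ lies in $\mathcal I^+$. It differs from $\iota$, because the target $\iota\triangle S$ is not in $\mathcal I_+$. Hence $\langle Z_S\tilde u_\iota,u_\kappa\rangle=0$, which means $Z_S\tilde u_\iota\in B_{a-r,b+r}$. So $M_-$ and $M_+$ have their ranges exactly where they should.

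\emph{Norms.} Let $\xi_\iota=\tilde u_\iota-u_\iota$. Since $|R|+r\le n/2$, every mass is at most $2^r/\binom nr$. For fixed $S$ this gives
\[
\Big\|\sum_\iota\omega(\iota,S)\,\xi_\iota\xi_\iota^\top\Big\|\le9\theta^2\,2^r\Big/\binom nr .
\]
The sum over $S$, with or without conjugation by $Z_S$, therefore has norm at most $9\theta^22^r$.

Write each sum in~\eqref{model} as $WW^\top$, with one column of $W$ per move. Then $\|W\|=O(1)$, and replacing $u$ by $\tilde u$ changes $W$ by at most $3\theta2^{r/2}=O(n^{-2})$ in norm. Consequently
\begin{equation}\label{close}
\|\Pi_0+M_\pm-\Pi_\pm\|=O(n^{-2}).
\end{equation}

\emph{Normalization.} By~\eqref{frame} and~\eqref{close}, the numbers $g(x)=1-(\Pi_0+M_-)(x,x)$ are $O(n^{-2})$. We solve
\[
\sum_y\Pi_0(x,y)^2\lambda(y)=g(x)\qquad\text{for all }x .
\]
With $\pi=\Pi_0(x,x)\ge0.9$, row $x$ of this system has diagonal entry $\pi^2$ and off-diagonal sum $\pi-\pi^2$. It is diagonally dominant with margin $\pi(2\pi-1)\ge1/2$. So a solution exists, and $\|\lambda\|_\infty\le2\|g\|_\infty=O(n^{-2})$.

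The matrix $Y=\Pi_0(I+\diag\lambda)\Pi_0$ is positive semidefinite, and its range lies in both $B_{a,b}$ and $B_{a-r,b+r}$. Set $G_\pm=Y+M_\pm$. Leaving $Y$ idle gives $G_-\to_rG_+$. The diagonal of $G_-$ is $1$ by the choice of $\lambda$, and hence so is that of $G_+$. By~\eqref{close}, both matrices are regular. \qed
\end{proof}

\paragraph{Proof of Proposition~\ref{upper}.}
With $n-2d$ queries prepare the matrix~\eqref{start} for $a=2d$, which is regular for $(2d,0)$. At each step of the schedule, convert the current matrix to $G_-$ by Lemma~\ref{repair}, and then to $G_+$ by Lemma~\ref{advance}. We arrive at a matrix $G$ that is regular for $(d,d)$.

Put $G'=\sum_c1_cG1_c$. Since $\Pi_{d,d}$ commutes with every $1_c$, the range of $G'$ lies in $B_{d,d}$, and $\|G'-\Pi_{d,d}\|\le\|G-\Pi_{d,d}\|$. Thus $G'$ is regular too, and one more use of Lemma~\ref{repair} produces it. States belonging to different classes are now orthogonal, so a measurement returns $f(x)$ with certainty.

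There are $O(\log n)$ rounds, and the number of queries is
\[
(n-2d)+d+2j\cdot O(\log n)=n-h_*+O(\log n).\qquad\qed
\]

Theorem~\ref{main} follows from Propositions~\ref{lower} and~\ref{upper} with $\varepsilon=1/4-H^{-1}(\beta)$.

\section{Afterthoughts on the range of validity}

For random partitions, the question of~\cite{svozil19} has a quantitative answer. In the range of Theorem~\ref{main}, a single pass of spreading, transforming and folding saves nothing if certainty is demanded. A logarithmic number of passes saves $h$ queries, and no algorithm saves more, up to $O(\log n)$. These statements count queries only. The operations between the queries depend on the whole partition, and nothing is claimed about their circuit size.

Beyond $K=2^{H(1/4)n}$ the bounds on $Q_E$ proved here do not meet. Proposition~\ref{upper} still gives $Q_E(f)\le(3/4+o(1))n$ with high probability. This covers almost all Boolean functions and improves the bound $n-1$ of~\cite{agz} for them. In view of Theorem~\ref{zero}, I expect $n-h+o(n)$ to be the true value throughout, but I have not proved this.

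The fraction $1/4$ arises as follows. Run an exact $T$-query algorithm backwards from its end. Every amplitude $q$ at time $t$ is then a sum of final amplitudes, multiplied by polynomials of degree at most $T-t$. Each final amplitude has degree at most $T$ and is supported on one class. So the product of $q$ with any class indicator has degree at most $2T-t$. The opening state~\eqref{start} has a constant amplitude. If some class indicator has degree $n$, and $T=n-d$, this opening can therefore last for at most $n-2d$ queries. When $d/n$ is bounded away from $1/4$ from above, it ends with a Gram matrix of exponentially small relative rank. The random paths of Lemma~\ref{repair} do not stay in the range of such a matrix, so a different repair procedure would be needed.

\end{document}
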